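\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\letin}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\ifte}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\serve}[2]{\s{serve}(#1,#2)\ \kw{in}\ }
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\CTr}{\mathbf{CTr}}
\newcommand{\ciu}{\preceq_{ciu}}
\newcommand{\ctx}{\preceq_{ctx}}
\newcommand{\trle}{\preceq_{tr}}
\newcommand{\lab}{\s{lab}}
\newcommand{\host}{\s{host}}
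\newcommand{\defeq}{\triangleq}

\title{Concurrent Visibility is Fully Abstract:\\ higher-order results and shared locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu\'emerais, Jaber, Sakayori and Sangiorgi gave an operational game semantics for a call-by-value language with parallel composition and first-order store. They showed that inclusion of complete traces implies contextual approximation. They obtained the converse when functions at the interface return first-order values, and left the general case open. We prove the converse without this restriction. We also remove their other restriction, that a term and its context share no locations. With additional moves for the memory accesses of the context, the trace semantics is fully abstract at every type of the language.

The main step shows that, in a trace produced by a term, the calls made by the context can be reassigned to its threads so that the functions it passes as arguments need to capture nothing. Fork and join then suffice to build a context that tests for the trace.
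\end{abstract}

\section{Introduction}

A trace semantics describes a program by its dialogues with an environment. For it to match contextual equivalence, the environment must be allowed to do just as much as a real context can. When references cannot hold functions, a context can only call functions that are in its scope. Game semantics expresses this by \emph{visibility}~\cite{AM96}, and for sequential languages the condition gives fully abstract operational models~\cite{JM21}.

Qu\'emerais, Jaber, Sakayori and Sangiorgi~\cite{QJSS} extended visibility to a language with parallel pairs, compare-and-swap and full ground references. They proved their complete-trace preorder sound for interfaces without reference types. They proved it complete when, in addition, functions at the interface return first-order values. The following variant of a trace from \cite[Section~5]{QJSS} shows the difficulty with higher-order results.

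\begin{example}\label{ex:N}
Let $U=\kw{Unit}\to\kw{Unit}$, and suppose that a term returns two functions $f:\kw{Unit}\to U$ and $e:U\to\kw{Unit}$. In the trace below, moves of the term are overlined, $p_i$ and $q$ are return addresses, and unit values are omitted.
\[
\begin{array}{l}
?(p_0)\cdot\overline{p_0}(\tup{f,e})\cdot f(p_1)\cdot f(p_2)\cdot\overline{p_1}(g)\cdot g(p_3)\cdot\overline{p_2}(h)\cdot e(k,p_4)\cdot{}\\[2pt]
\qquad\overline{k}(q)\cdot g(p_5)\cdot\overline{p_5}()\cdot h(p_6)\cdot\overline{p_6}()\cdot q()\cdot\overline{p_3}()\cdot\overline{p_4}()
\end{array}
\]
The two calls to $f$ overlap, so they come from parallel branches of the context. The branch that received $g$ is still busy when $e$ is called. Hence the branches have not been joined, and the argument $k$ cannot capture both $g$ and $h$. Yet both are called while $k$ is running.
\end{example}

Our starting point is that the trace does not say \emph{who} makes these two calls. The context
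\[
\letin{\tup{f,e}}{\bullet}\bigl(\letin{g}{f()}(g()\parallel g())\bigr)\parallel\bigl(\letin{h}{f()}h()\bigr)\parallel e(\lambda\_.())
\]
can take part in this dialogue, although its $k$ does nothing. The calls are made by the branches that hold $g$ and $h$, and a shared counter can control their timing.

Our first result is that the preorder of \cite{QJSS} is complete for the whole language considered there (Corollary~\ref{cor:reffree}). This answers the question left open in \cite[Section~6]{QJSS}. The proof turns the example into a general transformation, which moves each call of the context to an enclosing thread that holds the function being called. Such a thread always exists, because the \emph{term} cannot store functions either (Lemma~\ref{lem:host}).

Our second result removes the restriction on reference types, which \cite{QJSS} also leaves for future work. We let locations cross the interface, and we record in the trace each access that the context makes to memory. The resulting preorder is fully abstract for all terms at all types (Theorem~\ref{thm:fa}). We develop this more general model from the start and obtain the first result from it. The only result we use without proof is the context lemma, Proposition~\ref{prop:ciu}.

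\section{Target Language and Operational Semantics}

We use the language of \cite{QJSS}, with its standard simple typing.
\[
\begin{array}{lrcl}
\text{Storable types}&\theta&::=&\kw{Unit}\mid\kw{Bool}\mid\kw{Int}\mid\kw{ref}\,\theta\\
\text{Types}&\sigma,\tau&::=&\theta\mid\sigma\times\tau\mid\sigma\to\tau\\
\text{Values}&V,W&::=&x\mid c\mid\ell\mid\tup{V,W}\mid\lambda x.M\\
\text{Terms}&M,N&::=&V\mid V\,M\mid\pi_iV\mid\ifte{V}{M}{N}\mid\kw{rec}\,g(x).M\\
&&&\mid\kw{ref}\,V\mid{!V}\mid V:=W\mid\kw{CAS}\ V\ V\ V\mid M\parallel N\\
\text{Evaluation contexts}&D&::=&\bullet\mid V\,D\mid D\parallel M\mid M\parallel D
\end{array}
\]
Here $c$ ranges over $()$, booleans and integers, and $\ell$ over locations. Constants and locations are the \emph{storable values}, written $v,w$. An evaluation context is \emph{sequential} if it is built with the first two clauses only. Each location has a fixed reference type, and there are infinitely many of each type. So in a judgment $\Sigma;\Gamma\vdash M:\tau$ we regard $\Sigma$ as a finite set of locations. The judgment is \emph{ref-free} if $\Sigma=\emptyset$ and $\kw{ref}$ does not occur in $\Gamma$ or $\tau$.

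A \emph{store} $S$ is a finite, well-typed map from locations to storable values. It is \emph{closed} if every location in its range is in its domain. It will be useful to split reduction into a step $R\xrightarrow{a}R'$ of a redex and a step $S\xrightarrow{a}S'$ of the store. The pure steps have $a=\varepsilon$ and leave the store unchanged:
\[
\begin{array}{c}
(\lambda x.M)\,V\to M\{V/x\}\qquad\pi_i\tup{V_1,V_2}\to V_i\qquad V\parallel W\to\tup{V,W}\\[2pt]
\ifte{\kw{true}}{M}{N}\to M\qquad\ifte{\kw{false}}{M}{N}\to N\\[2pt]
\kw{rec}\,g(x).M\to\lambda x.M\{\lambda y.(\lambda u.u\,y)(\kw{rec}\,g(x).M)/g\}.
\end{array}
\]
The other steps carry a \emph{memory action}:
\[
\begin{array}{l|l|l|l}
R&a&R'&\text{step of the store}\\\hline
\kw{ref}\,v&\s{new}(\ell,v)&\ell&\ell\notin\dom S,\ S'=S[\ell\mapsto v]\\
!\ell&\s{rd}(\ell,v)&v&S(\ell)=v,\ S'=S\\
\ell:=v&\s{wr}(\ell,v)&()&\ell\in\dom S,\ S'=S[\ell\mapsto v]\\
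\kw{CAS}\ \ell\ v\ w&\s{cas}(\ell,v,w)&\kw{true}&S(\ell)=v,\ S'=S[\ell\mapsto w]\\
\kw{CAS}\ \ell\ v\ w&\s{rd}(\ell,v'),\ v'\neq v&\kw{false}&S(\ell)=v',\ S'=S
\end{array}
\]
We set $(D[R];S)\mapsto(D[R'];S')$ when $R\xrightarrow{a}R'$ and $S\xrightarrow{a}S'$ for some $a$. We write $(M;S){\Downarrow}$ when $(M;S)\mapsto^*(();S')$ for some $S'$.

As usual, $\letin{x}{M}N$ stands for $(\lambda x.N)\,M$. We use sequencing and tuple patterns, and terms written in value positions are let-bound from left to right. We write $\Omega$ for a divergent term, and define
\begin{align*}
\s{assert}\,M&\defeq\ifte{M}{()}{\Omega},\\
\s{eq}(V,W)&\defeq\letin{a}{\kw{ref}\,V}\kw{CAS}\ a\ W\ W,\\
M\oplus N&\defeq\letin{a}{\kw{ref}\,\kw{true}}(a:=\kw{true}\parallel a:=\kw{false});\ \ifte{!a}{M}{N}.
\end{align*}
So $\s{eq}$ decides equality at storable types, and $\oplus$ is nondeterministic choice. The empty choice is $\Omega$.

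\begin{definition}
Let $\Sigma;\Gamma\vdash M_1,M_2:\tau$. An \emph{environment} $(D,\delta,S)$ consists of a closed evaluation context $D$ from $\tau$ to $\kw{Unit}$, a well-typed substitution $\delta$ of closed values for $\Gamma$, and a closed store $S$ whose domain contains $\Sigma$ and the locations of $D$ and $\delta$. A term $M$ \emph{passes} it if $(D[M\delta];S){\Downarrow}$. We write $M_1\ciu M_2$ if $M_2$ passes every environment that $M_1$ passes.
\end{definition}

For $\Sigma=\emptyset$, the contextual preorder $M_1\ctx M_2$ holds if $(C[M_1];\emptyset){\Downarrow}$ implies $(C[M_2];\emptyset){\Downarrow}$ for every closing context $C$ of type $\kw{Unit}$. The following is the CIU theorem~\cite{MT91} for this language.

\begin{proposition}[{\cite[Section~2]{QJSS}}]\label{prop:ciu}
For $\emptyset;\Gamma\vdash M_1,M_2:\tau$, the relations $M_1\ctx M_2$ and $M_1\ciu M_2$ are equivalent.
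\end{proposition}

\section{Operational Game Semantics}

We follow \cite{QJSS}, adding locations in abstract values and memory moves. We state visibility as a condition on traces; Remark~\ref{rem:compare} compares the two presentations.

\subsection{LTSs}

\paragraph{Abstract values and moves.}
The term is called Proponent (P) and its environment Opponent (O). We fix infinitely many \emph{function names} of each function type, and infinitely many \emph{continuation names} expecting each type. Function names count as values, and $\fn(X)$ is the set of function names in $X$. \emph{Abstract values} are given by
\[A,B::=c\mid\ell\mid f\mid\tup{A,B},\]
where no function name occurs twice. Every value without free variables can be written $A\gamma$, where $\gamma$ maps $\fn(A)$ to abstractions or names. This decomposition is unique up to the choice of the names in $A$.

There are P-questions $\overline{k}(A,q)$, P-answers $\overline{p}(A)$, O-questions $f(A,p)$ and O-answers $q(A)$, all required to be well typed. The first name of such a move is its \emph{subject}. The move \emph{introduces} the names in $\fn(A)$ and, if it is a question, its continuation name. A \emph{memory move} is a memory action. The expressions P-move and O-move refer to questions and answers only.

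\paragraph{Components.}
A \emph{thread} is a term that may wait for answers at evaluation positions:
\[T::=M\mid\s{wait}\,q\mid V\,T\mid T\parallel T.\]
Evaluation contexts extend to threads in the obvious way. Note that values and redexes contain no $\s{wait}$. A \emph{component} $\tup{P;\gamma}$ consists of a finite pool $P$ of named threads $[p]T$ and an assignment $\gamma$ of values to function names. Its transitions are:
\[
\begin{array}{rcll}
\tup{P\mid[p]D[R];\gamma}&\xrightarrow{a}&\tup{P\mid[p]D[R'];\gamma}&\text{if }R\xrightarrow{a}R'\\
\tup{P\mid[p]D[k\,(A\gamma')];\gamma}&\xrightarrow{\overline{k}(A,q)}&\tup{P\mid[p]D[\s{wait}\,q];\gamma\cdot\gamma'}\\
\tup{P\mid[p]A\gamma';\gamma}&\xrightarrow{\overline{p}(A)}&\tup{P;\gamma\cdot\gamma'}\\
\tup{P;\gamma}&\xrightarrow{f(A,p)}&\tup{P\mid[p]\gamma(f)\,A;\gamma}\\
\tup{P\mid[p]D[\s{wait}\,q];\gamma}&\xrightarrow{q(A)}&\tup{P\mid[p]D[A];\gamma}.
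\end{array}
\]

\paragraph{Runs.}
Let $\Sigma;\Gamma\vdash M:\tau$, where $\Gamma$ declares $\vec{x}$. An \emph{initial move} $?(S,\vec{A},p_0)$ consists of abstract values $\vec{A}$ for $\vec{x}$, a continuation name $p_0$ expecting $\tau$, and a closed store $S$ whose domain contains $\Sigma$ and the locations of $\vec{A}$. It introduces $\fn(\vec{A})$ and $p_0$, and counts as the question of $p_0$.

A \emph{run} of $M$ consists of an initial move and a finite sequence of steps, starting from the component $\tup{[p_0]M\{\vec{A}/\vec{x}\};\emptyset}$ and the store $S$. There are three kinds of steps:
\begin{itemize}
\item an \emph{internal step}, in which the component and the store both perform some $a$;
\item a question or an answer, performed by the component alone;
\item a memory move, performed by the store alone.
\end{itemize}
No name may be introduced twice. The \emph{trace} of the run is its sequence of moves; internal steps are not recorded. It is \emph{complete} if every question is answered or, equivalently, if the final pool is empty. Runs of $M$ are closed under type-preserving permutations of names and locations that fix $\Sigma$.

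\subsection{Complete-trace preorder}

Runs give Opponent too much power, and we restrict it in two ways. The first is that Opponent cannot guess locations:
\begin{quote}
(L) After the initial move, every location in an O-move or a memory move has occurred in an earlier move, except possibly $\ell$ in $\s{new}(\ell,v)$ and $v$ in $\s{rd}(\ell,v)$.
\end{quote}
By induction along a run whose trace satisfies (L), every location in the component, the store or the trace so far is allocated. In particular, a move $\s{new}(\ell,v)$ is the first occurrence of $\ell$.

The second restriction is visibility. Fix a complete trace. Its \emph{P-threads} are $p_0$ and the continuation names of the O-questions. Its \emph{O-threads} are the continuation names of the P-questions and a reserved name $r$, the \emph{root}. A thread is \emph{open} between its question and its answer, and the root is always open. A \emph{labelling} maps each P-thread $p$ to an O-thread $\lab(p)$ that is open whenever $p$ is, with $\lab(p_0)=r$. One should read $\lab(p)$ as the thread of the context that made the call $p$.

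Given a labelling, we compute along the trace a set $G(q)$ for each O-thread $q$, and a set $F(k)$ for each function name $k$ introduced by Opponent. They list the functions of Proponent in the scope of $q$ and of $k$. Initially $G(r)=\emptyset$, and $F(k)=\emptyset$ for $k\in\fn(\vec{A})$. Questions and answers then act as follows:
\[
\begin{array}{ll}
\overline{k}(A,q):&G(q):=F(k)\cup\fn(A);\\
\overline{p}(A):&G(\lab(p)):=G(\lab(p))\cup\fn(A);\\
f(A,p):&\text{require }f\in G(\lab(p))\text{, and set }F(k):=G(\lab(p))\text{ for }k\in\fn(A);\\
q(A):&F(k):=G(q)\text{ for }k\in\fn(A).
\end{array}
\]

\begin{definition}\label{def:tr}
A complete trace is \emph{visible} if some labelling meets the requirement at every O-question. It is \emph{legal} if it is visible and satisfies (L). We write $\CTr(M)$ for the set of legal complete traces of runs of $M$, and $M_1\trle M_2$ for $\CTr(M_1)\subseteq\CTr(M_2)$.

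A trace is \emph{store-free} if its initial store is empty and it has no memory moves. For ref-free $M$, we write $\CTr_0(M)$ for the set of store-free traces in $\CTr(M)$.
\end{definition}

Legality depends on the trace alone, and not on the term that produces it.

\begin{remark}\label{rem:compare}
The set $\CTr_0(M)$ is the complete-trace semantics of \cite{QJSS}. Our components with their store form the interactive LTS of that paper, and typed names replace its typing LTS. Its visibility LTS maintains $F$, $G$ and a tree of open threads, in which only leaves may be answered. For O-answers, this is our condition on labellings. For P-answers it holds automatically, since a value contains no $\s{wait}$. Labels are erased from traces there too.

One detail deserves mention. The example of transitions in \cite[Section~3]{QJSS} has a root above $p_0$, but the printed rule for the initial move does not. A root is needed when $\tau$ contains a function type: otherwise the result could never be called, and $\lambda\_.\kw{true}$ and $\lambda\_.\kw{false}$ would have the same traces. Without the root, one obtains exactly those traces of $\CTr_0(M)$ that end with the answer on $p_0$. Inclusion of the sets $\CTr_0$ implies inclusion of these subsets, so our completeness result holds under either reading.
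\end{remark}

\begin{example}\label{ex:mem}
Let $\Sigma$ consist of two boolean locations $\ell_1,\ell_2$. The terms $(\ell_1:=\kw{true};\ell_1:=\kw{false})$ and $\ell_1:=\kw{false}$ leave the same store when they return. They are separated by $?(S,p_0)\cdot\s{rd}(\ell_1,\kw{true})\cdot\overline{p_0}()$, where $S(\ell_1)=\kw{false}$. So it would not be enough to attach stores to questions and answers, as in sequential models~\cite{Lai07,MT11}.

On the other hand, Opponent must not see the whole store at once. This phenomenon was identified for a first-order language in~\cite{SML24}. Consider
\begin{align*}
M_1&\defeq\ell_1:=\kw{true};\ \ell_2:=\kw{true};\ \ell_1:=\kw{false};\ \ell_2:=\kw{false},\\
N&\defeq\ell_1:=\kw{false};\ \ell_2:=\kw{false};\ \bigl((\ell_1:=\kw{true})\oplus(\ell_2:=\kw{true})\oplus()\bigr),\\
M_2&\defeq\bigl(\kw{rec}\,g(\_).\,N;(g()\oplus())\bigr)\,().
\end{align*}
Run alone from a store with both locations false, only $M_1$ makes them true simultaneously. Nevertheless $M_1\trle M_2$. Take a complete run of $M_1$. Before each memory move on $\ell_i$ that precedes the last write of $M_1$, let $M_2$ execute $N$ so as to give $\ell_i$ the value it has in that run. At the last write, let $M_2$ execute $N$ once more to reach the same contents of both locations, and leave the loop. The remaining moves can be copied.
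\end{example}

\section{Soundness of OGS}

\begin{theorem}[Soundness]\label{thm:sound}
For all $\Sigma;\Gamma\vdash M_1,M_2:\tau$, if $M_1\trle M_2$ then $M_1\ciu M_2$.
\end{theorem}

The plan of the proof is that of \cite[Section~4]{QJSS}. We give it in full because the two sides now share their store.

\paragraph{Composition via synchronization.}
A \emph{system} consists of a term component, a context component and one store. In an \emph{internal step}, one component and the store perform the same $a$. In a \emph{synchronization}, one component performs an overlined move, introducing fresh names, and the other performs the same move without the overline. We name a synchronization by the move of the term component.

Given $M$ and an environment $(D,\delta,S)$, write $\delta(x_i)=A_i\gamma_0$, using distinct names for distinct $i$. The \emph{initial system} is
\[\bigl(\tup{[p_0]M\{\vec{A}/\vec{x}\};\emptyset},\ \tup{[r]D[\s{wait}\,p_0];\gamma_0},\ S\bigr).\]
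An execution is \emph{successful} if it ends with an empty term pool and the context pool $[r]()$.

\paragraph{Observational adequacy.}

\begin{lemma}\label{lem:adequacy}
A term passes an environment if and only if their initial system has a successful execution.
\end{lemma}

\begin{proof}
The rules preserve the following invariants.
\begin{itemize}
\item Each thread $p\neq r$ has exactly one $\s{wait}\,p$, which lies in an older thread of the other pool ($r$ being the oldest). There are no other occurrences of $\s{wait}$.
\item Each function name in a thread or an assigned value is assigned by the other component.
\item The value assigned to a name contains only older names.
\end{itemize}
Let $\gamma$ be the union of the two assignments. Starting from thread $r$, recursively replace each $\s{wait}\,p$ by the thread $[p]T$, keeping $[p]$ as a mark. This gives a marked term $U$ that contains every thread once. We let evaluation positions pass through marks. Let $|U|$ be obtained by erasing the marks and applying $\gamma$ until no name remains. Initially $|U|=D[M\delta]$.

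Synchronizations are exactly the following rewritings at evaluation positions of $U$, each of which extends $\gamma$ by $\gamma'$:
\[f\,(A\gamma')\rightsquigarrow[p](\gamma(f)\,A),\qquad[p](A\gamma')\rightsquigarrow A.\]
They leave $|U|$ unchanged. An internal step gives a reduction of $|U|$ with the same effect on the store. So a successful execution gives a reduction of $D[M\delta]$ to $()$.

For the converse, we first show that synchronizations terminate. Put $d(\lambda x.N)=0$ and $d(f)=1+d(\gamma(f))$. Define a weight by
\[w(V\,U)=2d(V)+w(U),\qquad w(U\parallel U')=w(U)+w(U'),\qquad w([p]U)=1+w(U),\]
and $w=0$ on all other forms. Each synchronization lowers the weight by one.

Now suppose that no synchronization is possible. A subterm at an evaluation position whose image under $|\cdot|$ is a value has the form $[p_1]\cdots[p_j]V$. Here $j=0$, for otherwise $p_j$ could be answered. Hence a redex at an evaluation position of $|U|$ is the image of a subterm, at an evaluation position of $U$, that has the same head constructor and values as operands. This subterm is not the application of a name, since that would allow a synchronization. As names have function types, it is then a redex, and an internal step matches the given reduction of $|U|$. Likewise, $|U|=()$ forces $U=()$. So we can follow any reduction to $()$ by performing all possible synchronizations before each step and at the end.
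\end{proof}

\paragraph{Proof of Soundness.}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Suppose that $M_1$ passes $(D,\delta,S)$, and take a successful execution. Let $t$ consist of $?(S,\vec{A},p_0)$ followed by the synchronizations and the memory actions of the context component. Then $t$ is a complete trace of a run of $M_1$.

Every location in the context component has already occurred in $t$: it was in $S$, or was received, read or allocated. So (L) holds.

Let $\lab(p)$ be the context thread that contains $\s{wait}\,p$. This is a labelling, because that thread cannot answer before $p$ does. By induction on the execution, the function names in context thread $q$ lie in $G(q)$, and those in the value that the context assigns to $k$ lie in $F(k)$. For the four kinds of synchronization, this is read off the four clauses defining $F$ and $G$. An internal step brings no new function name into a thread, since stored values contain none. The subject of an O-question occurs in the thread that asks it, so $t$ is visible.

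Thus $t\in\CTr(M_1)\subseteq\CTr(M_2)$. Interleave a run of $M_2$ with trace $t$ and the given transitions of the context component, matching them along $t$. Questions and answers become synchronizations, and memory moves become internal steps of the context. The pure steps of the context affect neither $M_2$ nor the store. This is a successful execution, so $M_2$ passes $(D,\delta,S)$ by Lemma~\ref{lem:adequacy}.
\end{proof}

\section{Completeness}

Given $t\in\CTr(M)$, we build an environment that is passed by exactly the terms having the trace $t$. The obstacle is the clause $F(k):=G(\lab(p))$ for O-questions. It lets an argument $k$ use everything that its thread has received so far, including results held by parallel branches that have not been joined. The clause for O-answers causes no such problem, since a thread joins all its branches before it answers. We first show that the problematic clause is not needed.

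\paragraph{Moving calls to enclosing threads.}

\begin{definition}
A \emph{hosting} of a complete trace is a labelling, written $\host$, that meets the requirement at every O-question when the third clause defining $F$ and $G$ is replaced by
\[f(A,p):\quad\text{require }f\in G(\host(p))\text{, and set }F(k):=\emptyset\text{ for }k\in\fn(A).\]
We write $F^\circ$ and $G^\circ$ for the sets computed in this way from $\host$.
\end{definition}

\begin{lemma}\label{lem:host}
Every $t\in\CTr(M)$ has a hosting.
\end{lemma}

\begin{proof}
Fix a run of $M$ with trace $t$, and let $\gamma$ be its growing assignment. Fix a labelling $\lab$ that witnesses visibility, with its sets $F$ and $G$. Arrange the threads in a tree: the parent of a P-thread $p$ is $\lab(p)$, and the parent of an O-thread $q\neq r$ is the thread containing $\s{wait}\,q$. The parent of an open thread is open. Throughout the proof, ancestors are taken in this fixed tree.

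We define $\host$, and with it $F^\circ$ and $G^\circ$, along the run. We always choose $\host(p)$ among the ancestors of $p$, so $\host$ is a labelling. For an open thread $u$, put
\[H(u)\defeq\bigcup\{G^\circ(q)\mid q\text{ is an O-thread, equal to }u\text{ or an ancestor of }u\}.\]
This set can only grow while $u$ is open.

Let $X$ be a set of function names introduced by Proponent. We define when a function name is \emph{$X$-safe}:
\begin{itemize}
\item a name $f$ introduced by Proponent is $X$-safe if every name in $\fn(\gamma(f))$ is $X$-safe;
\item a name $k$ introduced by Opponent is $X$-safe if every $f\in F(k)$ belongs to $X\cup F^\circ(k)$ and is $(X\cup F^\circ(k))$-safe.
\end{itemize}
Both clauses refer only to older names, so the definition is well founded. Since $\gamma(f)$, $F(k)$ and $F^\circ(k)$ are fixed when the name is introduced, safety does not change over time. It is preserved when $X$ grows.

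We maintain the following invariant:
\begin{enumerate}
\item[(a)] every function name occurring in an open P-thread $p$ is $H(p)$-safe;
\item[(b)] for every open O-thread $q$, each $f\in G(q)$ belongs to $H(q)$ and is $H(q)$-safe.
\end{enumerate}
It holds initially, because $G(r)$ and the initial sets $F(k)$ are empty. By monotonicity, at each step we need only consider the names that enter a P-thread or a set $G(q)$. For internal steps and memory moves there are none, \emph{because the store holds no function names}. Four cases remain.

\emph{O-question $f(A,p)$, with $q=\lab(p)$.} By visibility and (b), $f\in G(q)\subseteq H(q)$. So $f\in G^\circ(q')$ for some O-thread $q'$ that is $q$ or an ancestor of $q$. We set $\host(p)=q'$, which meets the requirement. The new thread is $\gamma(f)\,A$, and $H(p)=H(q)$. The names in $\gamma(f)$ are $H(q)$-safe because $f$ is. A name $k\in\fn(A)$ has $F(k)=G(q)$ and $F^\circ(k)=\emptyset$, so it is $H(q)$-safe by (b).

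\emph{P-question $\overline{k}(A,q)$, asked by $p$.} We have
\[G(q)=F(k)\cup\fn(A),\qquad H(q)=H(p)\cup F^\circ(k)\cup\fn(A).\]
By (a), $k$ is $H(p)$-safe, which gives (b) for the names in $F(k)$. For $f\in\fn(A)$, the value $\gamma(f)$ was part of thread $p$. So $f$ is $H(p)$-safe by (a), and (b) holds for $f$.

\emph{P-answer $\overline{p}(A)$, with $q=\lab(p)$.} The names in $\fn(A)$ enter $G(q)$. They also enter $G^\circ(\host(p))$, and hence $H(q)$, because $\host(p)$ is $q$ or an ancestor of $q$. Their values were part of thread $p$, and $H(p)=H(q)$ before the move. So they are $H(q)$-safe by (a).

\emph{O-answer $q(A)$, where $p$ is the parent of $q$.} The names $k\in\fn(A)$ enter thread $p$. They satisfy $F(k)=G(q)$ and $H(p)\cup F^\circ(k)=H(p)\cup G^\circ(q)=H(q)$. So (b) for $q$ says exactly that $k$ is $H(p)$-safe.
\end{proof}

In Example~\ref{ex:N}, the calls $p_5$ and $p_6$ are moved from $q$ to the root.

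\begin{remark}
The lemma fails for arbitrary visible sequences of moves. Consider
\[?(k_0,p_0)\cdot\overline{k_0}(f,q)\cdot f(k,p)\cdot\overline{p}()\cdot q()\cdot\overline{k}(q')\cdot f(k',p')\cdot\overline{p'}()\cdot q'()\cdot\overline{p_0}().\]
It is visible, with $F(k)=\{f\}$. It has no hosting, since $G^\circ(r)=G^\circ(q')=\emptyset$ at the second call to $f$. To play it, Proponent would have to store $k$.
\end{remark}

\paragraph{Exchanging steps.}
A context learns of a P-move only after it has happened, and must decide on an O-move before making it. The next lemma absorbs these delays. It is the usual saturation property of concurrent trace models~\cite{GM08,JR05,QJSS}, stated for runs.

\begin{lemma}\label{lem:swap}
Let $a,b$ be consecutive steps of a run, in this order. Suppose that $a$ is a P-move or $b$ is an O-move, and that $b$ does not have a subject introduced by $a$. Then $a$ and $b$ can be exchanged without changing the state reached.
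\end{lemma}

\begin{proof}
One of the two steps is a question or an answer, and so does not involve the store. It therefore suffices to consider the component.

Suppose $a$ is a P-move. It replaces a call by a $\s{wait}$ or removes a finished thread, and it extends $\gamma$. Step $b$ uses neither the new $\s{wait}$ nor the new entries of $\gamma$. This is the hypothesis on its subject if $b$ is an O-move. Otherwise it holds because redexes, calls and finished threads contain no $\s{wait}$.

Suppose $b$ is an O-move. It needs only the entry of $\gamma$ or the $\s{wait}$ for its subject, which was present before $a$. It adds a thread or fills that $\s{wait}$, and $a$ rewrites neither.

In both cases the two steps rewrite disjoint parts of the pool, and they commute.
\end{proof}

\paragraph{The test for a trace.}
Fix $t=m_0m_1\cdots m_n\in\CTr(M)$, with $m_0={?(S,\vec{A},p_0)}$, and fix a hosting of $t$. We use the following notation.
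\begin{itemize}
\item For a P-thread $p$, $\s{Ans}(p)$ is the set of function names in its answer.
\item For an O-thread $q$ with question $\overline{k}(B,q)$, $I(q)\defeq F^\circ(k)\cup\fn(B)$. For the root, $I(r)\defeq\s{Ans}(p_0)$.
\item $\s{Calls}(q,X)$ is the set of P-threads $p\neq p_0$ with $\host(p)=q$ whose question has its subject in $X$.
\item $\s{Out}(p)\defeq\s{Ans}(p)\cup\bigcup\{\s{Out}(p')\mid p'\in\s{Calls}(\host(p),\s{Ans}(p))\}$.
\end{itemize}
The final value of $G^\circ(q)$ is the disjoint union of $I(q)$ and the sets $\s{Ans}(p)$ for $p\neq p_0$ hosted at $q$. The subject of each such $p$ lies in $I(q)$ or in the answer to an earlier one. Hence:
\begin{quote}
$(\ast)$ The threads $p\neq p_0$ hosted at $q$ form a forest. Its roots are $\s{Calls}(q,I(q))$, and the children of $p$ are $\s{Calls}(q,\s{Ans}(p))$. The final value of $G^\circ(q)$ is the union of $I(q)$ and the sets $\s{Out}(p)$ for the roots $p$.
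\end{quote}
The code for $q$ will fork along this forest and collect the results when it joins.

The test uses a closed store $S_{\mathrm{aux}}$, disjoint from the locations of $t$. It contains an integer location $\s{clk}$, initially $0$. For each location $\ell$ of $t$, it contains a cell $c_\ell$ that holds a location of the same type as $\ell$. If $\ell\in\dom S$, then $c_\ell$ initially holds $\ell$; for this purpose closedness is understood for $S\cdot S_{\mathrm{aux}}$. Otherwise $c_\ell$ holds a dummy location of $S_{\mathrm{aux}}$.

Move $m_i$, for $1\le i\le n$, is handled in \emph{section} $i$:
\[\s{sec}_i(N)\defeq\s{assert}\bigl(\kw{CAS}\ \s{clk}\ (2i-2)\ (2i-1)\bigr);\ \letin{y}{N}(\s{clk}:=2i;\ y).\]
Put $\s{get}(c)\defeq c$ for a constant and $\s{get}(\ell)\defeq{!c_\ell}$. For an occurrence of a storable value $v$ in $t$, we define a term $\s{check}(z,v)$ as follows, reading $t$ from left to right.
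\begin{itemize}
\item If $v$ is a constant or has occurred before, it is $\s{assert}\,\s{eq}(z,\s{get}(v))$.
\item If this is the first occurrence of a location $\ell$, it asserts that $\s{eq}(z,\s{get}(\ell'))$ is false for each earlier location $\ell'$ of the same type, and then performs $c_\ell:=z$.
\end{itemize}
The sections are as follows.
\begin{itemize}
\item For an O-move $m_i$ carrying $A$, $\s{Send}_i\defeq\s{sec}_i(A')$. Here $A'$ is $A$ with each storable value $v$ replaced by $\s{get}(v)$, and each name $k$ by the abstraction $K_k$ defined below.
\item For a P-move $m_i$ carrying $B$, $\s{Recv}_i(z)$ is $\s{sec}_i$ applied to the following code. It splits $z$ according to the shape of $B$, applies $\s{check}$ to the storable parts from left to right, and returns the tuple of the parts of function type.
\item For a memory move $m_i$, $\s{Mem}_i$ is $\s{sec}_i$ applied to the corresponding term below:
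\[
\begin{array}{ll}
\s{new}(\ell,v):&c_\ell:=\kw{ref}\ \s{get}(v)\\
\s{rd}(\ell,v):&\letin{z}{{!\s{get}(\ell)}}\s{check}(z,v)\\
\s{wr}(\ell,v):&\s{get}(\ell):=\s{get}(v)\\
\s{cas}(\ell,v,w):&\s{assert}(\kw{CAS}\ \s{get}(\ell)\ \s{get}(v)\ \s{get}(w)).
\end{array}
\]
\end{itemize}

Take a variable $x_f$ for each function name $f$ introduced by Proponent, and write $x_X$ for the tuple of the $x_f$ with $f\in X$. If $\s{Calls}(q,X)=\{p_1,\dots,p_s\}$, put
\[\serve{q}{X}N\ \defeq\ \letin{\tup{x_{\s{Out}(p_1)},\dots,x_{\s{Out}(p_s)}}}{(\s{Call}_{p_1}\parallel\dots\parallel\s{Call}_{p_s})}N.\]
For $s=0$ this is just $N$. In the next definitions, $m_i$ and $m_j$ are the question and the answer of the thread concerned, and $f$ is the subject of the question of $p$. In $E$, the thread concerned is $p_0$.
\begin{align*}
\s{Call}_p\defeq{}&\letin{z}{x_f\ \s{Send}_i}\letin{x_{\s{Ans}(p)}}{\s{Recv}_j(z)}\\
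&\qquad\serve{\host(p)}{\s{Ans}(p)}x_{\s{Out}(p)}\\
\s{Body}_q(z)\defeq{}&\letin{x_{\fn(B)}}{\s{Recv}_i(z)}\serve{q}{I(q)}\s{Send}_j\qquad(m_i=\overline{k}(B,q))\\
K_k\defeq{}&\lambda z.\ \textstyle\bigoplus\{\s{Body}_q(z)\mid\text{the question of }q\text{ has subject }k\}\\
E\defeq{}&\letin{z}{\bullet}\letin{x_{I(r)}}{\s{Recv}_j(z)}\serve{r}{I(r)}()
\end{align*}
The recursion is well founded, because the code of a thread contains only the code of threads with later questions. Finally, let $\s{Mem}$ be the sequential composition of the $\s{Mem}_i$ in increasing order, and put
\[D_t\defeq(E\parallel\s{Mem});\ \s{assert}(\kw{CAS}\ \s{clk}\ 2n\ 2n),\qquad\delta_t(x_i)\defeq A_i\{K_k/k\}_{k\in\fn(A_i)}.\]
If $t$ has no memory moves we omit ``${}\parallel\s{Mem}$'', so that $D_t$ is sequential. The \emph{test} for $t$ is $(D_t,\delta_t,S\cdot S_{\mathrm{aux}})$.

\begin{lemma}\label{lem:wf}
The test is an environment, and each section occurs exactly once in its text.
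\end{lemma}

\begin{proof}
We show by induction on the construction that $K_k$ has its free variables among $x_{F^\circ(k)}$, and that $\s{Call}_p$ has only the free variable $x_f$ for its subject $f$.

In $\s{Call}_p$, the term $\s{Send}_i$ is closed, because $F^\circ(k)=\emptyset$ for the names introduced by an O-question. The nested calls have their subjects in $\s{Ans}(p)$, whose variables have just been bound. The variables $x_{\s{Out}(p)}$ are bound by that binding and by $\s{serve}$.

In $\s{Body}_q$, the calls have their subjects in $I(q)=F^\circ(k)\cup\fn(B)$. The abstractions in $\s{Send}_j$ have their free variables indexed by the final value of $G^\circ(q)$. By $(\ast)$, these are indexed by $I(q)$ or bound by $\s{serve}$. This completes the induction.

It follows that $E$ is closed. So is $\delta_t$, because the initial names have $F^\circ(k)=\emptyset$. Giving $x_f$ the type of $f$, the code is well typed because the moves of $t$ are.

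For the last claim, we show by induction on the position of its question that the code of each thread occurs once. The term $\s{Body}_q$ occurs once in $K_k$, which occurs once in $\delta_t$ or in the section of the move introducing $k$. By $(\ast)$, $\s{Call}_p$ occurs in exactly one $\s{serve}$, which belongs to the code of an earlier thread or to $E$. Each section for a question or an answer belongs to the code of its own thread.
\end{proof}

\begin{lemma}[Definability]\label{lem:test}
A term $\Sigma;\Gamma\vdash N:\tau$ passes the test for $t$ if and only if $t\in\CTr(N)$.
\end{lemma}

\begin{proof}
Since $t$ is legal and complete, $t\in\CTr(N)$ just means that some run of $N$ has trace $t$. We apply Lemma~\ref{lem:adequacy}, using the names of $m_0$ for the initial system.

\medskip\noindent\emph{If.}
Take a run of $N$ with trace $t$. After renaming locations that do not occur in $t$, we may assume that it avoids $S_{\mathrm{aux}}$. We let $\s{eq}$ and $\oplus$ allocate outside this run.

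We build an execution that copies the steps of $N$ and performs each section without interruption. Section $i$ is performed just after $m_i$ if this is a P-move, and just before $m_i$ if it is an O-move. If $m_i$ is a memory move, the section itself performs it. The test performs its forks, joins and bindings outside sections as early as possible.

After stage $i$, the clock holds $2i$, the cell $c_\ell$ holds $\ell$ for every $\ell$ seen so far, and each $x_f$ bound so far is bound to $f$. So the assertions of the next section succeed, and it sends or accesses the values required by $t$. It remains to check that this section has been reached. We distinguish cases on the next move.
\begin{itemize}
\item For a memory move, it is the next section of $\s{Mem}$.
\item For a P-question $\overline{k}(B,q)$, the new thread runs $K_k$, and we choose the summand $\s{Body}_q$.
\item For a P-answer on $p$, the code $\s{Call}_p$ (or $E$, if $p=p_0$) is waiting for it.
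\item For the O-question of $p$, the subject is already in $G^\circ(\host(p))$. The move that put it there has been received, and the $\s{serve}$ following that move has started $\s{Call}_p$.
\item For an O-answer on $q$, all threads hosted at $q$ have been answered. So all calls in the forest $(\ast)$ have finished, and $\s{Body}_q$ has reached its last section.
\end{itemize}
After $m_n$, the code $E$ finishes for the same reason as in the last case, and the final assertion succeeds.

\medskip\noindent\emph{Only if.}
Take a successful execution. Reduction never discards unfinished code at an evaluation position. So no assertion fails, and all code that the test starts runs to its end.

\emph{Step 1: the sections run in order.}
Call \emph{auxiliary} the locations of $S_{\mathrm{aux}}$ and those allocated by $\s{eq}$ and $\oplus$. The following facts hold by simultaneous induction on the execution.
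\begin{enumerate}
\item[(i)] No auxiliary location occurs in the term component or is stored at a non-auxiliary location.
\item[(ii)] The clock takes the values $0,1,2,\dots$ in turn. So sections are executed in increasing order, without gaps, repetitions or overlaps.
\item[(iii)] A cell $c_\ell$ with $\ell\notin\dom S$ is written only at the first occurrence of $\ell$, and is not read before then. The other cells are never written.
\end{enumerate}
Indeed, by (i) only the test accesses the clock and the cells. Only one $\kw{CAS}$ can move the clock from $2i-2$ to $2i-1$, and only the branch that performed it can write $2i$. This gives (ii). Then (iii) follows from (ii), condition (L) and the definition of $\s{check}$. By (iii), no dummy is ever read. So the only locations that the test sends or stores are those of $S$, those it has received or read from non-auxiliary locations, and those it has allocated for moves $\s{new}$. This gives (i).

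The final assertion shows that each of the $n$ sections is executed exactly once. Each $\s{Call}_p$ and each $\s{Body}_q$ begins with its own section, so each is started exactly once.

\emph{Step 2: the moves are those of $t$, up to renaming.}
In the code, every question or answer received is followed by a section $\s{Recv}_i$. Every question or answer emitted is preceded by a section $\s{Send}_i$. Conversely, each of these sections has its synchronization. Each $\s{Mem}_i$ contains exactly one action on a non-auxiliary location, and the test performs no other such action. Thus the synchronizations and the non-auxiliary memory actions of the test can be listed as $e_1,\dots,e_n$, where $e_i$ belongs to section $i$. The event $e_i$ occurs before section $i$ if $m_i$ is a P-move, after it if $m_i$ is an O-move, and inside it otherwise.

Let $\rho(\ell)$ be the final content of $c_\ell$. The map $\rho$ preserves types and fixes $\dom S$. It is injective: when $c_\ell$ is written, its new content has either just been allocated or been checked to differ from the earlier ones. Extend $\rho$ by fixing the names of $m_0$, and by sending the names introduced by $m_i$ to those in the same positions of $e_i$. It is still injective, since no name is introduced twice.

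We claim that $e_i=\rho(m_i)$. The storable values agree, by the definitions of $\s{get}$ and $\s{check}$. The introduced names agree by construction. For the subjects, we argue as follows.
\begin{itemize}
\item A variable $x_f$ gets its value from the single execution of the section that receives $f$, possibly by being copied through the tuples $x_{\s{Out}(p)}$. So it is only ever bound to $\rho(f)$.
\item By Lemma~\ref{lem:wf}, $K_k$ is supplied only by the move introducing $k$. So $\rho(k)$ is the only name through which its summands can be started.
\item The answer received by $\s{Call}_p$ (or $E$) is on $\rho(p)$ (or $p_0$). The answer emitted by $\s{Body}_q$ is on $\rho(q)$.
\end{itemize}

\emph{Step 3: reordering.}
Keep only the internal steps of the term and the events $e_i$, and delete the auxiliary locations from the store. By (i), this is a run of $N$ with initial move $m_0$.

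Give each synchronization $e_i$ a new time, namely the time at which section $i$ was entered. All other steps keep their times. In the new order the moves appear as $e_1,\dots,e_n$. Only P-moves have been delayed, and only O-moves have been advanced. So if $a$ precedes $b$ in the old order and follows it in the new one, then $a$ is a P-move or $b$ is an O-move. Moreover $a$ does not introduce the subject of $b$, because in $\rho(t)$ each subject is introduced before it is used.

One can pass from the old order to the new one by exchanging adjacent steps that form such pairs. By Lemma~\ref{lem:swap}, the result is a run of $N$, and its trace is $\rho(t)$. Extend $\rho$ to a type-preserving permutation. It fixes $\Sigma$, so applying its inverse gives a run of $N$ with trace $t$.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
For all $\Sigma;\Gamma\vdash M_1,M_2:\tau$, we have $M_1\ciu M_2$ if and only if $M_1\trle M_2$. When $\Sigma=\emptyset$, both are equivalent to $M_1\ctx M_2$.
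\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:sound}. For the other, let $M_1\ciu M_2$ and $t\in\CTr(M_1)$. By Lemma~\ref{lem:host}, $t$ has a hosting, and hence a test. By Lemma~\ref{lem:test}, $M_1$ passes this test. So $M_2$ passes it, and the same lemma gives $t\in\CTr(M_2)$. The last statement is Proposition~\ref{prop:ciu}.
\end{proof}

We can now return to the model of \cite{QJSS}.

\begin{corollary}\label{cor:reffree}
Let $\emptyset;\Gamma\vdash M_1,M_2:\tau$ be ref-free, with no restriction on the result types of functions. The following are equivalent:
\begin{enumerate}
\item $M_1\ctx M_2$;
\item $M_2$ passes every environment with a sequential evaluation context that $M_1$ passes;
\item $\CTr_0(M_1)\subseteq\CTr_0(M_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:ciu} shows that (1) implies (2). The test for a store-free trace has a sequential evaluation context, so (2) implies (3) by Lemma~\ref{lem:test}.

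Assume (3), and take a run of $M_1$ with trace $t\in\CTr(M_1)$. Call a location private if it is allocated by an internal step, and public otherwise. Since the interface is ref-free, questions and answers carry no locations. An induction using (L) shows that the component contains only private locations, that the trace contains only public ones, and that no location holds a location of the other kind. So internal steps and memory moves act on independent parts of the store.

Deleting the public part and the memory moves gives a trace $t_0\in\CTr_0(M_1)\subseteq\CTr_0(M_2)$. Take a run of $M_2$ with trace $t_0$, and rename its locations apart from those of $t$. Restoring the public part and the memory moves gives a run of $M_2$ with trace $t$. Hence $M_1\trle M_2$, and (1) follows from Theorem~\ref{thm:fa}.
\end{proof}

\section{Conclusions, Related and Future Work}

The concurrent visibility condition of \cite{QJSS} characterises contextual approximation at all ref-free types, and with memory moves it does so at all types. Several ingredients of our proofs come from that paper: the model, the route to soundness by synchronizing and merging components, and the use in tests of $\kw{CAS}$ guards, divergence and racing choice. The new ingredients are the reassignment of calls in Lemma~\ref{lem:host}, the tests built on the resulting forests, and the treatment of shared locations. The need to bound sequences of synchronizations in adequacy proofs is studied in general in~\cite{BHJZ25}.

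Visibility has complete operational characterisations for sequential computation, both in the $\lambda$-calculus~\cite{JM21} and in the $\pi$-calculus~\cite{HQS25}. For concurrency, Ghica and Murawski~\cite{GM08} proved full abstraction for a call-by-name Algol with semaphores, where evaluation returns only ground values. Jeffrey and Rathke~\cite{JR05} did so for concurrent objects, where names can be stored. The problem of Example~\ref{ex:N} arises in neither setting. Both works use reorderings of traces like those of Lemma~\ref{lem:swap}.

Letting the environment read and write disclosed locations is familiar from environmental bisimulations for sequential languages~\cite{KW06,SKS11}, which have also been presented as transition systems~\cite{MPS20}. For first-order shared-variable programs, Brookes~\cite{Bro96} obtained full abstraction using atomic operations on the whole store. Svyatlovskiy, Mermelstein and Lahav~\cite{SML24} treat single-location primitives. Their semantics is fully abstract for loop-free code, and for all code once an atomic read of the whole store is added. Theorem~\ref{thm:fa} needs neither assumption, because our traces record the accesses of the context and hide those of the term. This has a price: unlike theirs, our semantics is not defined by induction on the syntax of terms.

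Our results concern may-testing, and the tests discard unwanted schedules by diverging. They do not address must-testing or fair testing. The tests also rely on $\kw{CAS}$. In Algol, removing synchronization primitives changes the equivalence~\cite{Mur10}, and we have not determined the effect of removing $\kw{CAS}$ from the present language.

\end{document}
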